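# Chaos and deterministic diffusion of an adsorbed tetrahedral molecule at arbitrarily low energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a molecule can be chaotic through its geometry alone, and that it can then diffuse on a surface without thermal noise. We prove both effects for a tetrahedral molecule with pair-wise potentials, including harmonic springs and the Lennard-Jones potential. No parameter has to be tuned. At every sufficiently small energy $E$, the free molecule has topological entropy at least of order $\sqrt E/\log(1/E)$. On a weakly corrugated square lattice, its centre of mass can follow any prescribed walk for all time. Under a suitable ergodic invariant measure it converges to Brownian motion.

## 1. Introduction

A molecule on a crystal surface is normally kept moving by the heat of the surface. It also stores energy in its own vibrations, and one may ask whether these alone can make it diffuse.

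De Wijn and Fasolino [1] argued that they can. They observed that the geometry of a molecule turns pair-wise harmonic potentials into nonlinear equations of motion. Their simulations of benzene showed positive Lyapunov exponents and apparently diffusive motion on graphite. The friction and long jumps of that model were studied further in [2, 3]. Simulations of three masses joined by springs show chaos at intermediate energies, but regular motion at low energies [4].

On the theoretical side, a chaotic subsystem is expected to act as a heat bath [5], and diffusive exchange of energy has been proved for coupled geodesic flows of negative curvature [6]. In these works strong chaos is a hypothesis of the model. Near an equilibrium, certain resonant normal forms are known to be non-integrable or chaotic [7–9]. However, a normal form has an extra conserved quantity. In the true system this quantity may drift and carry an orbit out of the chaotic region.

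In this paper we derive both the chaos and the diffusion from an atomistic Hamiltonian, for infinite times and at arbitrarily low energy. The molecule is a tetrahedron of four equal atoms, whose breathing mode has exactly twice the frequency of a degenerate pair of modes (see, e.g., [10]). To lowest order this is the integrable resonance of the swinging spring [11]. We show that the geometry breaks the integrability at sixth order.

The proofs combine Melnikov's method with the anti-integrable limit [12] and constrained minimisation [13]. Related multibump orbits near a saddle were constructed in [14]. The idea of acting on a slow variable by prescribing a chaotic itinerary appears in [15].

In section 2 we introduce the model and separate its time scales. In section 3 we prove that the free molecule is chaotic (Theorem 1). In section 4 we place it on a substrate and prove that it diffuses (Theorem 2).

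## 2. Separation of time scales

### 2.1. An atomistic model

Four equal atoms interact through a smooth pair potential with a non-degenerate minimum at distance $r_0$. We choose units in which each mass is $1/12$, $r_0=2\sqrt2$, and the pair potential is $\Phi(p)/6$, with

$$p=(r/r_0)^2-1,\qquad \Phi(p)=\tfrac12p^2+c_3p^3+c_4p^4+c_5p^5+c_6p^6+\dots$$

Harmonic springs have $\Phi=2(\sqrt{1+p}-1)^2$. The Lennard-Jones potential has $\Phi=((1+p)^{-3}-1)^2/18$.

We place the atoms at

$$\mathbf X+(\sigma_1x_1,\sigma_2x_2,\sigma_3x_3),\qquad \sigma_j=\pm1,\quad \sigma_1\sigma_2\sigma_3=1. \tag{1}$$

By symmetry this family is invariant under the dynamics. It has no angular momentum about the centre of mass $\mathbf X$, and contains the equilibrium $x=(1,1,1)$.

Write $x_j=1+\alpha+w_j+\bar w_j$, with $\alpha$ real and $w_j=we^{-2\pi ij/3}$. The two bonds perpendicular to axis $j$ have

$$p_j=(1+\alpha)^2-1-(1+\alpha)(w_j+\bar w_j)-\tfrac12w_j^2-\tfrac12\bar w_j^2+2w\bar w .$$

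The internal Lagrangian is $\frac12\dot\alpha^2+|\dot w|^2-V$, with $V=\frac13\sum_j\Phi(p_j)$.

To collect the terms that we need, replace $(w,\bar w,\alpha)$ by $(\zeta w,\zeta^2\bar w,\zeta^3\alpha)$. The sum over $j$ keeps exactly the powers of $\zeta$ divisible by three, so that

$$V=\zeta^3(w\bar w+a_0w^3)+\zeta^6\big(2\alpha^2+a_1\alpha w\bar w+a_2\alpha w^3+a_0\bar w^3+a_3w^2\bar w^2+a_4w^4\bar w+a_5w^6\big)+O(\zeta^9), \tag{2}$$

where

$$a_0=\tfrac12-c_3,\qquad a_1=6+12c_3,\qquad a_2=\tfrac12+3c_3-8c_4,\qquad a_3=\tfrac94+9c_3+6c_4,$$

$$a_4=\tfrac{21}4c_3-2c_4-5c_5,\qquad a_5=-\tfrac18c_3+\tfrac32c_4-\tfrac52c_5+c_6 .$$

The breathing mode $\alpha$ has frequency 2 and the pair $w$ has frequency 1, whatever the pair potential.

### 2.2. Fast vibrations and slow exchange of energy

Introduce amplitudes $b$ and $z=(z_+,z_-)$ by

$$b=\alpha+\tfrac i2\dot\alpha,\qquad w=\frac{\bar z_++z_-}{\sqrt2},\qquad \dot w=\frac{i(\bar z_+-z_-)}{\sqrt2}.$$

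They obey $\dot b=-i\,\partial H/\partial\bar b$ and $\dot z_\pm=-i\,\partial H/\partial\bar z_\pm$. The quadratic part of $H$ is $N=2|b|^2+|z|^2$. Rotations of $w$ are generated by $L=|z_+|^2-|z_-|^2$, and the rotation by $2\pi/3$ is a symmetry of $H$.

We bring $H$ to Birkhoff normal form through degree nine, preserving this symmetry. For a monomial, let $n_\pm$ be the power of $z_\pm$ minus that of $\bar z_\pm$. If the monomial commutes with $N$, then $n_++n_-$ is even. The symmetry makes $n_+-n_-$ divisible by three, and hence by six. A resonant monomial that does not commute with $L$ therefore has degree at least six in $z$. The only such monomials of total degree six are $(\bar z_+z_-)^3$ and its conjugate.

Put $\epsilon=\sqrt E$ and divide the amplitudes by $\epsilon$. The energy level becomes

$$f(N)+\epsilon K+\epsilon^4B+\epsilon^8R=1. \tag{3}$$

Here $f(N)=N+O(\epsilon^2)$, and $R$ is bounded together with its derivatives. The polynomial $K$ commutes with $N$ and $L$ and vanishes at $z=0$. The polynomial $B=O(|z|^6)$ commutes with $N$. To leading order,

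$$K=2\sqrt2\,\nu\,\mathrm{Re}(\bar bz_+z_-)+O(\epsilon),\qquad B=16C\,\mathrm{Re}(\bar z_+z_-)^3+O(\epsilon),$$

with $\nu=|a_1|/(4\sqrt2)$ and a constant $C$. If $a_1<0$ we have changed the sign of $b$.

Thus $N$ generates the fast vibration, $K$ generates a slow integrable exchange of energy between the modes, and $B$ breaks the integrability.

### 2.3. Nonlinearity from the geometry

**Lemma 1.** *With $f_1=(3a_2-5a_0a_1)/4$ and $f_3=(a_2+a_0a_1)/4$,*

$$C=-\frac{f_1^2}{12}+\frac{f_3^2}{20}+\frac{-63a_0^4+13a_0^2a_3-7a_0a_4+5a_5}{16}. \tag{4}$$

*Proof.* Use unscaled normal coordinates, and treat barred variables as independent. On the plane $b=\bar b=z_+=\bar z_-=0$, consider the loop

$$\bar z_+=\zeta e^{it}/\sqrt2,\qquad z_-=\zeta e^{-it}/\sqrt2 .$$

Monomials of degree at least three that commute with $L$ vanish to second order on this plane. The loop therefore solves Hamilton's equations up to $O(\zeta^5)$. The Liouville form vanishes on the plane, so the action of the loop is $-2\pi C\zeta^6+O(\zeta^7)$.

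The action of a loop is invariant under canonical transformations, so we can also compute it in the original coordinates. There the threefold symmetry gives

$$w=\zeta\cos t+O(\zeta^4),\qquad \bar w=\zeta^2W+O(\zeta^5),\qquad \alpha=\zeta^3A+O(\zeta^6).$$

The functions $W$ and $A$ are homogeneous polynomials in $e^{\pm it}$, of degrees two and three. By (2), the equations of motion give $\ddot W+W=-3a_0\cos^2t$. Hence $W=a_0(\cos^2t-2)$, and

$$\ddot A+4A=-a_1W\cos t-a_2\cos^3t=-f_1\cos t-f_3\cos3t .$$

Momenta and velocities differ by $O(\zeta^5)$, so the action equals the integral of the Lagrangian up to $O(\zeta^{10})$. The corrections of order $\zeta^4$ in $w$ and $\zeta^5$ in $\bar w$ drop out at order $\zeta^6$, by the equations for $W$ and $\cos t$. Thus $C$ is the time average of the $\zeta^6$ term in (2), minus that of $\dot A^2/2$.

The terms containing $A$ contribute $-f_1^2/12+f_3^2/20$. For the others put $c=\cos t$. The averages of $(c^2-2)^3$, $c^2(c^2-2)^2$, $c^4(c^2-2)$ and $c^6$ are $-63/16$, $13/16$, $-7/16$ and $5/16$. This gives (4). ∎

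For the two standard potentials the values are as follows.

| | $c_3,\dots,c_6$ | $a_0,\dots,a_5$ | $C$ |
|---|---|---|---|
| Harmonic | $-\frac14,\ \frac5{32},\ -\frac7{64},\ \frac{21}{256}$ | $\frac34,\ 3,\ -\frac32,\ \frac{15}{16},\ -\frac{69}{64},\ \frac{159}{256}$ | $-\frac{3993}{2560}$ |
| Lennard-Jones | $-2,\ \frac{16}3,\ -\frac{35}3,\ \frac{203}9$ | $\frac52,\ -18,\ -\frac{289}6,\ \frac{65}4,\ \frac{223}6,\ \frac{2159}{36}$ | $-\frac{3993}{40}$ |

From now on we assume that $a_1\ne0$ and $C\ne0$. This holds for both examples. It also holds for generic pair potentials, because $\partial C/\partial c_6=5/16$.

## 3. Chaos in the internal degrees of freedom

**Theorem 1.** *For every sufficiently small $E>0$, the free molecule with energy $E$, zero momentum and zero angular momentum has a compact invariant set whose return map factors onto the full shift on three symbols. The topological entropy of the flow on this set satisfies*

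$$h_{\rm top}\ \ge\ \Big(\tfrac23\nu\log3-o(1)\Big)\frac{\sqrt E}{\log(1/E)}\qquad(E\to0). \tag{5}$$

For harmonic springs the constant is $\log3/(2\sqrt2)$. By Ruelle's inequality, some orbits have a Lyapunov exponent of at least the order (5).

The power of $E$ is optimal within the family (1). The linearised equations differ from a rotation by $O(\sqrt E)$, so all Lyapunov exponents and the entropy are $O(\sqrt E)$.

### 3.1. The return map

Write $z_\pm=|z_\pm|e^{-i(\psi\pm\phi)}$. Then $\psi$ is the fast phase and $\phi$ is the polarisation of $w$. For $\epsilon=0$ and $N=1$, the flow of $K$, with time $s$, has the orbits

$$z_\pm=\frac{\operatorname{sech}\nu s}{\sqrt2}\,e^{-i(\psi\pm\phi)},\qquad b=-\frac{i\tanh\nu s}{\sqrt2}\,e^{-2i\psi}. \tag{6}$$

They are homoclinic to the breathing orbit $z=0$. Each describes a burst in which the energy passes to $w$ and back.

Let $\Sigma$ be a neighbourhood of the points $s=0$ in the hypersurface $\mathrm{Im}(be^{2i\psi})=0$. It has coordinates $(N,L,K,\psi,\phi)$, and the rotation-invariant Liouville form restricts to $N\,d\psi+L\,d\phi$. Define $N_*$ by $f(N_*)=1$, and put $\omega=f'(N_*)$ and $\delta=\epsilon^3$. We rescale by

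$$N=N_*-\epsilon\delta k/\omega,\qquad L=\delta\ell,\qquad \tau=-\epsilon\psi/\omega .$$

On the energy level, $(k,\ell,\tau,\phi)$ are coordinates on $\Sigma$, and the Liouville form is $N_*d\psi+\delta(k\,d\tau+\ell\,d\phi)$. We lift the angles to the real line.

Along (6), the leading term of $B$ is $2C\operatorname{sech}^6(\nu s)\cos6\phi$. Minus its integral over $s$ is

$$U(\phi)=-\frac{32C}{15\nu}\cos6\phi .$$

**Lemma 2.** *There is a number $T_\epsilon=\nu^{-1}\log(1/\delta)+O(1)$ such that the return map to $\Sigma$ differs by $o(1)$ in $C^1$ from the map*

$$\tilde\ell=\ell+\tfrac12U'(\phi),\qquad \tau'=\tau-T_\epsilon+\nu^{-1}\log|k/\nu+i\tilde\ell|,\qquad \phi'=\phi-\arg(k/\nu+i\tilde\ell),$$

$$k'=k,\qquad \ell'=\tilde\ell+\tfrac12U'(\phi'). \tag{7}$$

*The estimate is uniform for $(k,\ell)$ in compact subsets of $\{k>0\}$. The return time is $\mathcal T=(T_\epsilon+O(1))/\epsilon$.*

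*Proof.* **The integrable motion.** At $L=0$, reduction by $N$ and $L$ leaves one degree of freedom, and (6) is a separatrix loop on the level $K=0$. The loop persists for small $\epsilon$. The breathing orbit is a focus–focus singularity, with exponents $\pm\nu$ at $\epsilon=0$, and is the only singular orbit on its fibre.

Near such a fibre, the action of the reduced cycle has the form

$$\mathcal I=-\mathrm{Re}(c\log c-c)+\text{a smooth function},\qquad c=J+iL .$$

Here $J$ is the smooth function of the integrals that generates the hyperbolic flow in Eliasson's normal form. This is the theorem of Vũ Ngọc [16], extended by Wacheux [17] to systems with additional actions. We take $(N+L)/2$ and the parameter $\epsilon$ as the additional actions. For $N=1+O(\epsilon^2)$,

$$J=K/\nu+O(\epsilon)(|K|+|L|)+O(K^2+L^2).$$

The flow of $K$ returns to $\Sigma$ after a time $T=\partial_K\mathcal I$. The angles advance by $\Delta\phi=-\partial_L\mathcal I$ and $\Delta\psi=-\partial_N\mathcal I$. For $(K,L)=\delta(\kappa,\ell)$ with $\kappa>0$, we obtain in $C^1$

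$$T=T_\epsilon-\nu^{-1}\log|\kappa/\nu+i\ell|+o(1),\qquad \Delta\phi=-\arg(\kappa/\nu+i\ell)+o(1),\qquad \Delta\psi=O(1). \tag{8}$$

There is no additive constant in $\Delta\phi$, because $\phi$ is conserved when $\epsilon=L=0$.

**The burst.** Give the label $(N,L,K,\psi,\phi,s)$ to the point reached from $\Sigma$ in time $s$ under the flow of $K$. In this chart the symplectic form is $dN\wedge d\psi+dL\wedge d\phi+dK\wedge ds$. We use the chart for $|s|\le T_\epsilon/2+O(1)$.

The Jacobian of the vector field of $K$ has norm at most

$$\sqrt2\,\nu(|b|+|z|)+O(\epsilon)\le\sqrt3\,\nu+O(\epsilon)<1.8\,\nu .$$

By Gronwall's inequality, derivatives of the chart of order $n\le2$ in $(N,L,K)$ are $O(\delta^{-0.9n})$. Derivatives in $\psi$ and $\phi$ cost nothing, since the chart commutes with both rotations.

For $K,L=O(\delta)$, the point therefore lies within $O(\delta^{0.1})$ of a homoclinic orbit of $K$. That orbit tends to (6) as $\epsilon\to0$. By the stable manifold theorem, $z$ decays exponentially along it, uniformly in $\epsilon$.

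Equation (3) can now be solved as $K=\delta(k-h)$, with $h=B+O(\epsilon^4)$. With $s$ as time, $(k,\ell,\tau,\phi)$ evolve with Hamiltonian $-k+h$. Using $\tau+s$ in place of $\tau$ removes the term $-k$. The derivatives of $h$ of order at most two behave as follows.

- Those involving $k$ or $\ell$ are $O(\delta^{0.1})$.
- Those involving $\tau$ are $O(\epsilon^2)$, because only $R$ depends on $\psi$.
- The others are within $O(\delta^{0.1})$ of the corresponding derivatives of $B$ on the homoclinic orbit.

The interval of $s$ has length only $O(\log(1/\delta))$. By dominated convergence, the $C^2$ distance between $h$ and $2C\operatorname{sech}^6(\nu s)\cos6\phi$, integrated over $s$, tends to zero. Each half of a burst thus acts as the kick $\ell\mapsto\ell+\frac12U'(\phi)$, up to $o(1)$ in $C^1$. Moreover $ds/dt=\epsilon(1+O(\delta^{0.1}))$.

**Joining two bursts.** Follow the motion from $s=0$ to $s=T_\epsilon/2$. There $h$ and its first derivatives are $o(1)$, so $\kappa=k+o(1)$. The chart of the next burst is obtained by the exact substitution

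$$(s,\psi,\phi)\mapsto(s-T,\ \psi+\Delta\psi,\ \phi+\Delta\phi).$$

It changes $\tau+s$ by $-T+o(1)$, and the new value of $s$ is $-T_\epsilon/2+O(1)$. Following the motion to $s=0$ gives the second kick. Together with (8), this proves the lemma. ∎

### 3.2. Orbits with a prescribed itinerary

The variable $k$ is conserved by (7), but not by the true map. To control it for all time we use a variational principle.

Put $\mu=32|C|/(15\nu)$ and $\sigma=\mu/200$. For two successive points $\theta=(\tau,\phi)$ and $\theta'=(\tau',\phi')$, define $y$ by

$$\nu(\tau-\tau'-T_\epsilon)=y-\log\sigma .$$

In (7) we then have $k/\nu+i\tilde\ell=\sigma e^{-y-i(\phi'-\phi)}$. Differentiation shows that $k'd\tau'+\ell'd\phi'-k\,d\tau-\ell\,d\phi=dS_0$, where

$$S_0=\sigma e^{-y}\cos(\phi'-\phi)+\tfrac12U(\phi)+\tfrac12U(\phi').$$

The minima of $U$ are $\pi/3$ apart, so there are three of them modulo $\pi$. Let $\chi_j(\phi)=\cos2(\phi-2\pi j/3)$. At each minimum, one $\chi_j$ equals $\pm1$ and the other two equal $\mp\frac12$. We give the minimum the symbol $j$.

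Any itinerary in $\{1,2,3\}^{\mathbb Z}$ lifts to a sequence of minima $\bar\phi_n$ with steps $0$ or $\pm\pi/3$. We impose the constraints

$$|\phi_n-\bar\phi_n|\le\pi/24,\qquad -3\le y_n\le2, \tag{9}$$

where $y_n$ belongs to the pair $(\theta_n,\theta_{n+1})$. They imply $\cos(\phi_{n+1}-\phi_n)>1/4$.

For (7), the correspondence $(k,\ell)\mapsto(y,\phi'-\phi)$ is a diffeomorphism from $\{k>0\}$ onto $\mathbb R\times(-\pi/2,\pi/2)$. By Lemma 2, each pair obeying (9) is therefore joined by a locally unique segment of a true orbit, which depends smoothly on the pair.

Let $\delta S(\theta,\theta')$ be the integral of the Liouville form along this segment, minus $N_*(\psi'-\psi)$. The first variation formula shows that $S$ generates the true return map. It has two further properties.

1. $S$ is exactly invariant when $\tau$ and $\tau'$ are both shifted by the fast period $2\pi\epsilon/\omega$.
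2. $S=S_0+\text{const}+o(1)$ uniformly. Indeed, the gradient of $S-S_0$ is $o(1)$, and its domain is bounded modulo that shift.

*Proof of Theorem 1.* Fix an itinerary. On a long finite chain, minimise

$$\sum_n\big[S(\theta_n,\theta_{n+1})+\sigma y_n\big] \tag{10}$$

subject to (9). A minimiser exists, since the domain is compact modulo a common shift by the fast period. We show that it does not touch the constraints, except possibly at the ends of the chain.

Suppose that $y_n=-3$ or $y_n=2$. Shift all later $\tau$'s by a common multiple of the fast period, so that $y_n$ becomes $O(\epsilon)$. By property 1, only the $n$th term changes. For $\frac14\le c\le1$, the function $ce^{-y}+y$ exceeds its value at $0$ by more than $1$ at both endpoints. The sum thus decreases by at least $\sigma-o(1)$, which is a contradiction.

Suppose that $|\phi_n-\bar\phi_n|=\pi/24$. Moving $\phi_n$ to $\bar\phi_n$ lowers $U$ by $\mu(1-\cos\frac\pi4)>0.29\mu$. The two coupling terms increase by at most $2\sigma e^3<0.21\mu$. For small $\epsilon$ this is again a contradiction.

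The minimiser is therefore stationary at every inner site. The terms $\sigma y_n$ telescope, so stationarity says that $k$ and $\ell$ agree where successive segments meet. The chain is thus an orbit. Letting its length tend to infinity and using compactness, we obtain a complete orbit with the given itinerary.

The points of $\Sigma$ whose complete orbits obey (9) for some itinerary form a compact invariant set, which is mapped continuously onto the full shift. Its entropy is at least $\log3$ per return. A return takes the time

$$\mathcal T=\Big(\frac3{2\nu}+o(1)\Big)\frac{\log(1/E)}{\sqrt E}.$$

The variational principle and Abramov's formula give (5). ∎

## 4. Diffusion of the molecule on a square lattice

### 4.1. The molecule on a substrate

Let an atom at $(r_1,r_2,r_3)$ feel the potential

$$\tfrac14\lambda\,(\cos\beta r_1+\cos\beta r_2+\gamma r_3^2),$$

with fixed $\beta,\gamma>0$. In the configuration (1) with $X_3=0$, the force on an atom along axis $j$ is a common part plus $\sigma_j$ times another common part. The first part accelerates the centre of mass and the second changes $x_j$. The family (1) therefore remains invariant while the molecule travels. The substrate adds the energy

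$$\lambda\,(\cos\beta X_1\cos\beta x_1+\cos\beta X_2\cos\beta x_2+\gamma x_3^2).$$

If $x$ is frozen, the centre of mass moves as two independent pendula, and each coordinate is trapped or ballistic. Any diffusion within this family is due to the internal degrees of freedom.

We exclude a discrete set of lattice constants by assuming

$$\cos\beta\ne0,\qquad 6a_0\sin\beta\ne\beta\cos\beta. \tag{11}$$

**Theorem 2.** *For every sufficiently small $E>0$ there is $\lambda_0>0$ such that the following hold at total energy $E$ whenever $0<\lambda<\lambda_0$.*

*(a) Let $(\mathbf m_u)_{u\in\mathbb Z}$ be any walk on $\mathbb Z^2$ whose steps have components in $\{-1,0,1\}$. There are an orbit and times $t_u$ such that $\mathbf X(t)-2\pi\mathbf m_u/\beta$ is uniformly bounded for $t_u\le t\le t_{u+1}$. The durations $t_{u+1}-t_u$ are of order $\lambda^{-1/2}$.*

*(b) Modulo lattice translations, there is an ergodic invariant probability measure under which $n^{-1/2}(\mathbf X(nt)-\mathbf X(0))$ converges in law to an isotropic planar Brownian motion. Moreover,*

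$$\langle|\mathbf X(t)-\mathbf X(0)|^2\rangle\sim4Dt\qquad(t\to\infty),$$

*where $D$ lies between two positive multiples of $\sqrt\lambda$.*

The constants in these statements may depend on $E$.

### 4.2. Modulation of the barrier by the itinerary

Let $\varsigma$ be the sign of $\cos\beta$. Put $Q_j=\beta X_j$ if $\varsigma=1$, and $Q_j=\beta X_j+\pi$ otherwise. The barrier tops then lie at $Q_j\in2\pi\mathbb Z$, and the mass belonging to $Q_j$ is $M=1/(3\beta^2)$.

For a segment of the free molecule obeying (9), define $G_j=\varsigma\int\cos\beta x_j\,dt$ for $j=1,2$.

**Lemma 3.** *For small $\epsilon$ we can write*

$$G_j=\mathcal Tg_j(\theta,\theta')+\Gamma_j(\theta')-\Gamma_j(\theta),$$

*where $\Gamma_j$ is periodic in the fast phase and $g_j$ is bounded between positive constants. There are numbers $g_-<g_+$ such that $g_j\ge g_+$ on one of the two types of segment $1\to1$ and $2\to2$, and $g_j\le g_-$ on the other.*

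*Proof.* We work in unscaled variables. Expand $\cos\beta x_j$ to second order in $x_j-1$. Eliminate the linear term with the equations of motion

$$w=-\ddot w-3a_0\bar w^2-a_1\alpha w+O(\epsilon^3),\qquad 4\alpha=-\ddot\alpha-a_1|w|^2+\text{const}\cdot\alpha^2+O(\epsilon^3).$$

The second derivatives integrate to boundary terms. Up to $O(\epsilon^2)$, these can be evaluated at $s=0$ on (6), which defines $\Gamma_j$.

The remaining terms are quadratic. Replacing them by their averages over the fast phase changes the integral by $O(\epsilon^2+\epsilon^3\mathcal T)=o(\epsilon)$.

During a burst $w\simeq re^{i\phi}\cos\psi$, with $r=\epsilon\operatorname{sech}\nu s$. The average of $(w_j+\bar w_j)^2$ is $r^2(1+\chi_j)$. The term $-3a_0\bar w^2$ contributes $-3a_0r^2\chi_j$ to $w_j+\bar w_j$. All other averages are combinations of $N$ and $r^2$ that do not depend on $\phi$.

A segment contains half a burst with polarisation $\phi$ and half a burst with polarisation $\phi'$. Each has $\int r^2dt=\epsilon/\nu$ to leading order. By the estimates in the proof of Lemma 2, deviations from (6) contribute $o(\epsilon)$. Hence

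$$g_j=|\cos\beta|+b_0\epsilon^2+\frac{\epsilon^2}{T_\epsilon}\Big[b_1+b_2\big(\chi_j(\phi)+\chi_j(\phi')\big)+o(1)\Big].$$

Here $b_0$ and $b_1$ do not depend on the segment, and

$$b_2=\frac{\varsigma\beta}{2\nu}(6a_0\sin\beta-\beta\cos\beta).$$

By (11), $b_2\ne0$. Under (9), $\chi_j$ has opposite signs for the symbols $1$ and $2$, and $|\chi_j|>1/4$. This separates the two ranges of $g_j$. ∎

### 4.3. Hopping orbits

We now fix $\epsilon$ and let $\lambda\to0$. Let $P$ be the momentum conjugate to $Q$.

At $\lambda=P=0$, the return map satisfies $\partial Q'/\partial P=\mathcal T/M$ and $\partial\theta'/\partial P=0$. By the implicit function theorem, for small $\lambda$ and $\Delta Q=Q'-Q$ there is a locally unique segment of energy $E$ from $(\theta,Q)$ to $(\theta',Q')$.

Its action, with the same linear term in $\psi'-\psi$ removed as before, generates the return map. The derivative of the action in $Q'$ is $P'$. Its derivative in $\lambda$ is minus the time integral of the substrate energy divided by $\lambda$.

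We add the telescoping terms $\epsilon^5\sigma y$ and $\lambda\sum_j[\Gamma_j(\theta')\cos Q_j'-\Gamma_j(\theta)\cos Q_j]$, which do not affect stationarity. Taylor expansion and Lemma 3 then give

$$\mathcal A=\epsilon^5(S+\sigma y)+\lambda Z(\theta,\theta')+\sum_{j=1}^2\Big[\frac{M(\Delta Q_j)^2}{2\mathcal T}+\lambda\mathcal Tg_j(1-\cos Q_j)\Big]+\mathcal E . \tag{12}$$

Here $Z$ is bounded, and $\mathcal E=O(|\Delta Q|^4+\lambda|\Delta Q|+\lambda^2)$. The gradient of $\mathcal E$ in $(Q,Q')$ is $O(|\Delta Q|^3+\lambda)$. All terms are invariant under a common shift of $\tau,\tau'$ by the fast period.

We multiply $\mathcal E$ by a smooth cut-off that equals one for $|\Delta Q|\le\lambda^{1/3}$ and vanishes for $|\Delta Q|\ge2\lambda^{1/3}$. Then (12) is defined for all $Q$ and $Q'$. The remainder is $O(\lambda^{4/3})$, and its gradient is $O(\lambda)$.

*Proof of Theorem 2(a).* Choose the itinerary that alternates runs of $n_0$ ones and $n_0$ twos, where $n_0=\lceil\Lambda/\sqrt\lambda\rceil$ and $\Lambda$ is large. For each $j$, the runs are alternately *high* ($g_j\ge g_+$) and *low* ($g_j\le g_-$).

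Define $\rho(q)=\int_0^q\sqrt{2M(1-\cos x)}\,dx$. Since $g_+>g_-$, we can choose $r_*\in(0,\pi)$ and $\Delta>0$ such that

$$\sqrt{g_+}\,|\rho(2\pi d)-\rho(\pm r_*)|\ \ge\ \sqrt{g_-}\,|d|\,\rho(2\pi)+\Delta\qquad\text{for all }d\in\mathbb Z. \tag{13}$$

We call the middle of the $u$th high run a checkpoint for $Q_j$, and require there that

$$|Q_j-2\pi m_{u,j}|\le r_* . \tag{14}$$

Minimise the sum of (12) over a long finite chain, subject to (9) and (14). A minimiser exists because the sum is coercive in the steps $\Delta Q$. The following four steps apply away from the ends of the chain.

**Step 1: a bound on the action.** Keep all variables fixed except one coordinate $Q_j$. Use the time $v=\sqrt\lambda\sum\mathcal T$, in which a run has length of order $\Lambda$. Interpolate $Q_j$ linearly to a path $q(v)$. The part of the sum that depends on $q$, divided by $\sqrt\lambda$, is

$$I[q]=\int\Big(\tfrac12M\dot q^2+g_j(1-\cos q)\Big)dv+o(1).$$

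For fixed $\Lambda$, the error is uniform over stretches of boundedly many runs and over paths with bounded kinetic term. The remainder $\mathcal E$ contributes $O(\lambda^{1/3})$, and replacing the sum by an integral contributes $O(\sqrt\lambda)$. Sampling a comparison path on the grid does not increase its kinetic term, so we may compare with continuous paths.

Between successive checkpoints, compare with a path that rests at barrier tops except during three intervals of unit length. This gives $I\le I_0$, with $I_0$ independent of $\Lambda$.

On any interval, the integral is at least $\sqrt{\min g_j}$ times the variation of $\rho(q)$. In particular, $q$ has bounded range between checkpoints. Conversely, given enough time in a low run, a transition between adjacent tops costs at most $\sqrt{g_-}\,\rho(2\pi)$ plus an arbitrarily small amount. To achieve this, follow a truncated pendulum separatrix.

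**Step 2: the constraint (14) is not touched.** Suppose that $q=2\pi m\pm r_*$ at a checkpoint, and fix a small $\eta>0$. Call an interval *quiet* if $q$ stays within $\eta$ of one barrier top on it.

An interval of length at least one with sufficiently small action is quiet. Since $I\le I_0$, for large $\Lambda$ there are quiet intervals of any prescribed length in both halves of the high run and in both adjacent low runs. Let the tops for the two halves of the high run be $2\pi(m+d_-)$ and $2\pi(m+d_+)$. The integers $d_\pm$ are bounded in terms of $I_0$.

Modify the path as follows.

- In the quiet interval of the preceding low run, insert $|d_-|$ transitions.
- From there to the first quiet interval of the high run, translate the old path by $-2\pi d_-$. This does not change its action.
- Rest at $2\pi m$ until the second quiet interval of the high run.
- Perform the corresponding construction on the other side, with $d_+$.

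We take the quiet intervals long enough for the inserted transitions to cost at most $\sqrt{g_-}\,\rho(2\pi)(|d_-|+|d_+|)+\eta$. The joins cost $O(\eta)$, and no other checkpoint of this coordinate is affected.

By (13), the piece removed from the high run had action at least

$$\sqrt{g_-}\,\rho(2\pi)(|d_-|+|d_+|)+2\Delta-O(\eta).$$

The action has thus decreased by $2\Delta-O(\eta)-o(1)$. Choosing first $\eta$ small, then $\Lambda$ large, and finally $\lambda$ small, we obtain a contradiction.

**Step 3: the cut-off is inactive.** By step 2, the minimiser is stationary in $Q$. Hence $M\Delta Q/\mathcal T$ changes by $O(\lambda)$ per return. There are $O(\lambda^{-1/2})$ returns between checkpoints. By step 1, at least one of them has $\Delta Q_j=O(\sqrt\lambda)$. Therefore all of them do, and $|\Delta Q|<\lambda^{1/3}$ for small $\lambda$.

**Step 4: the constraints (9) are not touched.** Repeat the two modifications from the proof of Theorem 1, keeping $Q$ fixed. Each affects at most two terms of the sum. It lowers the part $\epsilon^5(S+\sigma y)$ by a positive amount independent of $\lambda$. By step 3, it changes the rest by $O(\lambda)$. For small $\lambda$ the constraints are therefore inactive.

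The minimiser is thus an orbit of the true system. Letting the chain grow and using compactness gives a complete orbit obeying (9) and (14). Take $t_u$ to be the beginning of the $u$th pair of runs. Step 1 bounds the excursions between checkpoints, which proves (a). ∎

### 4.4. Brownian motion

*Proof of Theorem 2(b).* Consider all complete orbits that obey (9), (14) and the bound of step 3, for walks with steps in $\{-1,1\}^2$. Their points at the beginning of a run of ones, taken modulo lattice translations, form a compact set $\Omega$. It is invariant under the $2n_0$th iterate of the return map.

Since $r_*<\pi$, reading off the steps of the walk is a continuous map from $\Omega$ to $(\{-1,1\}^2)^{\mathbb Z}$. By (a), it is onto. The invariant lifts of the uniform Bernoulli measure therefore form a non-empty compact convex set. Any extreme point $\varpi$ of this set is ergodic.

Under $\varpi$, the displacement after $u$ iterates is $2\pi/\beta$ times a sum of $u$ independent uniform steps, up to a bounded error. By Birkhoff's theorem, the elapsed time divided by $u$ tends almost surely to a constant $\bar t$ of order $\lambda^{-1/2}$. Donsker's theorem and a change of time give convergence to Brownian motion, with

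$$D=\frac{2\pi^2}{\beta^2\,\bar t}.$$

The suspension of $\varpi$ is ergodic and invariant under the flow. Its projection to $\Omega$ has a bounded density with respect to $\varpi$. For an ergodic map, a distributional limit of asymptotically invariant observables is unchanged when the initial measure is replaced by an absolutely continuous one [18]. The same Brownian limit therefore holds for the suspension.

Finally, the number of steps up to time $t$ is $O(t)$. Doob's inequality bounds the fourth moment of the displacement by $O(t^2)$. The squared displacement divided by $t$ is thus uniformly integrable, which gives the mean square displacement. ∎

## 5. Conclusion

The geometry of four atoms with pair-wise harmonic or Lennard-Jones potentials produces chaos at every sufficiently low energy. The polarisation of successive bursts can be prescribed freely. This freedom allows the molecule to modulate its own diffusion barrier on the time scale of the centre of mass, however slow that is. The modulation supports hopping orbits along any walk, and normal diffusion for all time at fixed parameters. The two effects found numerically in [1] are thereby established for an atomistic model, without assuming chaos or mixing.

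The results have definite limits. The thresholds for $E$ and $\lambda$ are not explicit. The hopping orbits run between barrier tops, rather than starting at the bottom of a well. The invariant measure is not the microcanonical one, and nothing is claimed about typical initial conditions.

Benzene itself is not covered, although it lies close to the same resonance. For the planar ring of [1], put $\kappa=k_\phi/(k_rr_0^2)$. In units where the breathing frequency is one, the modes with wave number $2\pi/3$ have frequencies $\Omega$ satisfying

$$\Omega^4-\tfrac52(1+3\kappa)\Omega^2+12\kappa=0 .$$

The lower pair has frequency $1/2$ at $\kappa=1/18$. The constants of [1] give $\kappa\approx0.052$, and a frequency ratio of $2.06$. Extending the proof to benzene would require control of this detuning and of the second degenerate pair.
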